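\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath}

\newtheorem{example}{Example}[section]
\newtheorem{note}[example]{Note}
\newtheorem{theorem}[example]{Theorem}
\newtheorem{definition}[example]{Definition}
\newtheorem{proposition}[example]{Proposition}
\newtheorem{corollary}[example]{Corollary}
\newtheorem{lemma}[example]{Lemma}

\def\Proof{\noindent{\it Proof -- }}
\def\Sym{{\bf Sym}}
\def\QSym{{\it QSym}}
\def\Des{{\rm Des}}
\def\KK{{\mathcal K}}
\def\CC{{\mathbb C}}
\def\QQ{{\mathbb Q}}
\def\FF{{\mathbb F}}
\def\PP{{\mathbb P}}
\def\<{\langle}
\def\>{\rangle}

\title[Noncommutative symmetric functions and parameters]
{Noncommutative symmetric functions with a maximal number of parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
The noncommutative Macdonald functions of Lascoux, Novelli and Thibon depend on
$2^n-2$ parameters in degree $n$, and their Kostka determinant is a product of
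linear factors. We extend them to bases with $(n+1)2^{n-2}-1$ parameters having
the same property. We prove that this number is optimal, and find all the bases
attaining it, provided that each parameter keeps a fixed position or that all
factors are of the form $q-t$. We also classify the factorized bases with a
factorized dual basis. They come from cube tilings, and have at most $2^n-2$
parameters.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Macdonald polynomials have analogues in the algebra $\Sym$ of noncommutative
symmetric functions \cite{NCSF1} and in its dual $\QSym$ \cite{Ges}. These
analogues accept many more parameters than the classical $q$ and $t$. They keep
two remarkable properties: the determinant of the Kostka matrix is a product of
linear factors, and the dual basis is given by a product formula.

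The first examples are due to Hivert, Lascoux and Thibon \cite{HLT} and to
Bergeron and Zabrocki \cite{BZ}. Lascoux, Novelli and Thibon \cite{LNT} observed
that in both cases the basis elements are products
$(1+z_1\eta_1)\cdots(1+z_{n-1}\eta_{n-1})$ in a Grassmann algebra. They unified
the two constructions by a family with two matrices of parameters, and then by a
family indexed by paths in a binary tree, which has $2^n-2$ parameters in degree
$n$. Their method was applied in \cite{NTT} to further bases depending on a few
sequences of parameters. To our knowledge, $2^n-2$ is the largest number
obtained so far.

Our purpose is to find how far each of the two properties can be pushed. The
answers turn out to be different.

For the determinant, we construct a basis with
\begin{equation}\label{eq:count}
(n+1)2^{n-2}-1
\end{equation}
independent parameters whose Kostka determinant is still a product of linear
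factors (Theorem~\ref{thm:det}). It specializes to the bases of binary trees and
of two matrices of \cite{LNT}. Our main result (Theorem~\ref{thm:main}) is the
converse: no factorized basis with such a determinant has more parameters, and
ours is the only one with that many, up to changing the order in which the
positions are read along the tree. No recursive structure is assumed. We need
only one of the following two conditions: no parameter occurs in front of two
different $\eta_k$, or the parameters split into two alphabets so that each
factor has the form $q_\alpha-t_\beta$. The first holds for the two families of
\cite{LNT}, and the second for these and for the family of \cite{HLT}. We do not
know whether the theorem remains true when both fail (Note~\ref{note:open}).

For the dual basis, we obtain a complete classification, over any field and
without any such condition (Theorem~\ref{thm:dual}). It shows that the number
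$2^n-2$ of \cite{LNT} is optimal for this stronger property, although bases which
do not come from trees exist from $n=4$ on.

The construction itself is elementary. It is a multilinear version of Radon's
recipe for interpolation nodes (see \cite{SdB}), and the block elimination which
evaluates the determinant is the one used in \cite{NTT}. The converse statements
rest on a reduction to the codes which describe cube tilings \cite{KP} and
orthogonal product bases \cite{LSW}. The extremal problem for these codes was
solved by Lebl, Shakeel and Wallach \cite{LSW} and, in a more general setting, by
Przes{\l}awski \cite{Prz}. What is new here is that the factorization properties
alone force such a structure, or a partial version of it. We prove this with
Chern classes, with Hadamard's inequality, and by comparing poles.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
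\section{Notations}

We follow the conventions of \cite{NCSF1,LNT}. Throughout, $n\ge2$, and
\begin{equation}
m=n-1,\qquad N=2^m,\qquad [m]=\{1,\dots,m\}.
\end{equation}
The $N$ compositions $I\vDash n$ index the ribbon basis $(R_I)$ of $\Sym_n$ and
the dual basis $(F_I)$ of $\QSym_n$. We identify $I$ with the boolean word
$u=u_1\cdots u_m$ in which $u_k=1$ if and only if $k$ is in the descent set
$\Des(I)$. Compositions are ordered by the lexicographic order of their words.

If $\Des(I)=\{d_1<\dots<d_r\}$, we write $R_I=\eta_{d_1}\cdots\eta_{d_r}$ and
$F_I=\xi_{d_1}\cdots\xi_{d_r}$ in two Grassmann algebras. The elements
\begin{equation}
K_n(Z)=(1+z_1\eta_1)\cdots(1+z_m\eta_m),\qquad
L_n(X)=(x_1-\xi_1)\cdots(x_m-\xi_m)
\end{equation}
satisfy
\begin{equation}\label{eq:pair}
\<L_n(X),K_n(Z)\>=\prod_{k=1}^m(x_k-z_k).
\end{equation}
The coefficients of $K_n(Z)$ on the ribbons form the Kronecker product
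$(1,z_1)\otimes\dots\otimes(1,z_m)$.

The basis of binary trees of \cite[Section~4]{LNT} is
\begin{equation}\label{eq:P}
P_I=K_n(y_{u_1},y_{u_1u_2},\dots,y_{u_1\cdots u_m}),
\end{equation}
where the $y_w$ are indeterminates indexed by nonempty boolean words.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Factorized bases of $\Sym_n$}

\subsection{Arrays of parameters}

An \emph{array} is a table $Z=(z_k(I))$ of indeterminates, with repetitions
allowed, where $I\vDash n$ and $k\in[m]$. We call $k$ the \emph{position} of the
entry $z_k(I)$, and write $Z_I$ for the row $I$. The \emph{parameters} of $Z$ are
its distinct entries. Their number is $v(Z)$, and $\mu(a)$ is the number of
entries equal to the parameter $a$. Two arrays are \emph{equivalent} if they
differ by a permutation of the rows and a renaming of the parameters.

The Kostka matrix $\KK(Z)$ has as its row $I$ the coefficients of $K_n(Z_I)$ on
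the ribbons. Its determinant is denoted by $\Delta(Z)$.

\begin{definition}
An array is \emph{split} if $\Delta(Z)$ is nonzero and is a product of
polynomials of degree one with complex coefficients. It is \emph{separated} if no
parameter occurs in two different positions.
\end{definition}

\subsection{The graph of a split array}

Replace each parameter $a$ by a vector ${\bf a}=(a',a'')$, and the row $I$ of
$\KK(Z)$ by ${\bf z}_1(I)\otimes\dots\otimes{\bf z}_m(I)$. The resulting
determinant $\Delta^h$ is homogeneous of degree $\mu(a)$ in ${\bf a}$, and gives
back $\Delta$ for ${\bf a}=(1,a)$.

\begin{lemma}\label{lem:graph}
Let $Z$ be split. There are a nonzero integer $c$ and a loopless graph $G(Z)$ on
the set of parameters, possibly with multiple edges, such that
\begin{equation}\label{eq:brackets}
\Delta^h=c\prod_{\{a,b\}\ \text{\rm edge of }G(Z)}(a'b''-a''b').
\end{equation}
The vertex $a$ has degree $\mu(a)$, and there are $mN/2$ edges. If $Z$ is
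separated, each edge joins two parameters of the same position.
\end{lemma}

\Proof
Applying $g\in SL_2(\CC)$ to all the vectors multiplies the matrix by
$g^{\otimes m}$, so $\Delta^h$ is invariant. Since $SL_2(\CC)$ is connected and has
no nontrivial character, every irreducible factor of $\Delta^h$ is invariant. In
particular, no $a'$ is a factor. Hence the irreducible factors are the
homogenizations $\ell^h$ of the linear factors $\ell$ of $\Delta$.

If $\ell$ involves $r$ parameters, $\ell^h$ is linear in each of the corresponding
$r$ vectors. Invariance under diagonal matrices forces every monomial of $\ell$ to
have degree $r/2$. Thus $r=2$ and $\ell=\alpha a+\beta b$. Invariance under
translations gives $\alpha+\beta=0$, which proves \eqref{eq:brackets}. The
constant $c$ is an integer, since the product has leading coefficient $\pm1$.
Comparing degrees in ${\bf a}$ gives the degrees of the vertices, whose sum is
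$mN$.

If $Z$ is separated, we may let $g$ act on the parameters of a single position.
Each factor is again invariant, so it involves either two parameters of that
position or none.
\qed

\medskip
A \emph{component} will always be a connected component of $G(Z)$. If $C$ is a
bipartite component, its two sides are denoted by $C^+$ and $C^-$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Bases with one parameter for each descent}

\subsection{Definition}

A \emph{reading order} is a map $\kappa$ from boolean words of length $<m$ to
$[m]$ such that
\begin{equation}
\kappa(\emptyset),\ \kappa(u_1),\ \dots,\ \kappa(u_1\cdots u_{m-1})
\end{equation}
is a permutation of $[m]$ for every word $u$ of length $m$. The \emph{standard}
one is $\kappa(w)=|w|+1$.

\begin{definition}
Take an indeterminate $a_w$ for each boolean word $w$ of length $<m$, and an
indeterminate $b_{I,j}$ for each $I\vDash n$ and each $j\in\Des(I)$. For a reading
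order $\kappa$, the array $Z^\kappa$ is defined as follows. If $I$ has word $u$,
$j\in[m]$ and $w=u_1\cdots u_{j-1}$, then
\begin{equation}
z_{\kappa(w)}(I)=
\begin{cases}
a_w&\text{if $u_j=0$,}\\
b_{I,j}&\text{if $u_j=1$.}
\end{cases}
\end{equation}
For the standard order, we set $\hat P_I=K_n(Z^\kappa_I)$.
\end{definition}

These arrays are separated, and have $N-1+mN/2=(n+1)2^{n-2}-1$ parameters. Here is
a comparison with the two families of \cite{LNT}.
\begin{equation}
\begin{array}{|l|ccccc|}
\hline
n&2&3&4&5&6\\
\hline
\text{two matrices}&2&6&12&20&30\\
\text{binary trees}&2&6&14&30&62\\
Z^\kappa&2&7&19&47&111\\
\hline
\end{array}
\end{equation}

\subsection{Kostka matrices}

For $n=3$, writing $a$ for $a_\emptyset$, the Kostka matrix of the $\hat P_I$ is
\begin{equation}
\begin{pmatrix}
1&a_0&a&a\,a_0\\
1&b_{21,2}&a&a\,b_{21,2}\\
1&a_1&b_{12,1}&b_{12,1}\,a_1\\
1&b_{111,2}&b_{111,1}&b_{111,1}\,b_{111,2}
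\end{pmatrix},
\end{equation}
with determinant $(b_{12,1}-a)(b_{111,1}-a)(b_{21,2}-a_0)(b_{111,2}-a_1)$.

\begin{theorem}\label{thm:det}
For every reading order,
\begin{equation}\label{eq:det}
\Delta(Z^\kappa)=\pm\prod_{I\vDash n}\ \prod_{j\in\Des(I)}
\bigl(b_{I,j}-a_{u_1\cdots u_{j-1}}\bigr),
\end{equation}
where $u$ is the word of $I$. The sign is $+$ for the standard order.
\end{theorem}

\Proof
We use induction on $m$, starting from the matrix $(1)$ for $m=0$. A permutation
of the positions only permutes the columns, so we may assume that
$\kappa(\emptyset)=1$. Let $T$ be the diagonal matrix of the $b_{I,1}$, for
$1\in\Des(I)$. Then
\begin{equation}
\Delta(Z^\kappa)=
\begin{vmatrix}A&a_\emptyset A\\ B&TB\end{vmatrix}
=\begin{vmatrix}A&0\\ B&(T-a_\emptyset)B\end{vmatrix}
=\det A\,\det B\,\det(T-a_\emptyset),
\end{equation}
where $A$ and $B$ are the Kostka matrices of the arrays of the same kind attached
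to the two subtrees of the root.
\qed

\subsection{Specializations}

The substitution
\begin{equation}\label{eq:spec}
a_w=y_{w0},\qquad b_{I,j}=y_{u_1\cdots u_j}
\end{equation}
sends $\hat P_I$ to $P_I$. Specialize further $y_{w0}=q_{ij}$ and $y_{w1}=t_{ij}$
when $w$ has $i-1$ ones and $j-1$ zeros. Then \eqref{eq:det} becomes
\begin{equation}
\prod_{i+j\le n}(t_{ij}-q_{ij})^{\binom{i+j-2}{i-1}2^{n-i-j}},
\end{equation}
which is \cite[Theorem~5.3]{LNT}, up to sign.

If we make only the first half of \eqref{eq:spec}, the two bases are related by a
triangular matrix with factorized entries. For $J$ with word $u'$, put
$y_k(J)=y_{u'_1\cdots u'_k}$, and let $y^k(J)$ be obtained from it by changing the
last letter of the index.

\begin{proposition}
If $a_w=y_{w0}$ for all $w$, then
\begin{equation}
\hat P_I=\sum_{J\le I}\ \prod_{k=1}^m\frac{y^k(J)-z_k(I)}{y^k(J)-y_k(J)}\ P_J .
\end{equation}
\end{proposition}

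\Proof
By \eqref{eq:pair}, the $L_n(y^1(J),\dots,y^m(J))$ are dual to the $P_J$ up to
scalars \cite[Proposition~4.1]{LNT}, and this gives the coefficients. If $J>I$,
their words begin with $w1$ and $w0$ for some $w$. For $k=|w|+1$, we then have
$y^k(J)=a_w=z_k(I)$, and the coefficient vanishes.
\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Balanced families and codes}

\subsection{Balanced families}

Let $E$ be a finite nonempty set. A family of nonzero functions
$s_1,\dots,s_r:E\to\{0,1,-1\}$ is \emph{balanced} if
\begin{equation}\label{eq:bal}
\sum_{I\in E}\ \prod_{j\in S}s_j(I)=0\qquad
\text{for all nonempty $S\subseteq\{1,\dots,r\}$.}
\end{equation}
This property is preserved if some $s_j$ is replaced by $-s_j$.

\begin{lemma}\label{lem:bal}
A balanced family has $r\le|E|-1$. If $|E|=2^m$ and $r=2^m-1$, one can identify
$E$ with $\{0,1\}^m$, and index the functions by the boolean words of length
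$<m$, so that
\begin{equation}\label{eq:haar}
s_w(u)=
\begin{cases}
1&\text{if $w0$ is a prefix of $u$,}\\
-1&\text{if $w1$ is a prefix of $u$,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}
\end{lemma}

\Proof
The functions $1,s_1,\dots,s_r$ are nonzero and pairwise orthogonal, which gives
the bound. Suppose that $|E|=2^m$ and that equality holds, with $m\ge1$. They then
form an orthogonal basis of ${\mathbb R}^E$. Let $E_j$ be the support of $s_j$.

For $i\ne j$, the product $s_is_j$ is orthogonal to $1$ and to all $s_l$ with
$l\neq i,j$. Hence
\begin{equation}\label{eq:prod}
s_is_j=\alpha s_i+\beta s_j
\end{equation}
for some $\alpha,\beta$. If $E_i\not\subseteq E_j$, evaluation at a point of
$E_i\setminus E_j$ gives $\alpha=0$, and similarly for $\beta$. So any two supports
are nested or disjoint. Moreover, the completeness of the basis gives, for
$I\ne J$,
\begin{equation}
\frac1{|E|}+\sum_j\frac{s_j(I)s_j(J)}{|E_j|}=0,
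\end{equation}
so that any two points lie in a common support. It follows that a maximal
support, say $E_1$, is the whole of $E$.

Take $i=1$ in \eqref{eq:prod}, multiply by $s_1$ and sum over $E$. We get
$\alpha=0$, so $s_1$ is constant on each $E_j$ with $j\ne1$. Thus each of these
$2^m-2$ functions is supported in one of the two sets $\{s_1=1\}$ and
$\{s_1=-1\}$, which have $2^{m-1}$ elements. The functions supported in one such
set form a balanced family on it. By the bound, each set carries exactly
$2^{m-1}-1$ of them, and we conclude by induction on $m$.
\qed

\subsection{Codes}

From now on, $E$ is the set of compositions of $n$.

\begin{definition}\label{def:code}
A \emph{code} is a finite family of nonzero functions $s_j:E\to\{0,1,-1\}$, whose
indices are called \emph{colours}, each colour being given a position in $[m]$,
such that

(i) for every $I$ and $k$, exactly one colour $j$ of position $k$ has
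$s_j(I)\neq0$;

(ii) for all $I\ne J$, there is a colour $j$ with $s_j(I)s_j(J)=-1$.
\end{definition}

These are the admissible colourings of the hypercube of \cite{LSW}, and the
systems of pairwise dichotomous words by which cube tilings are studied in
\cite{KP}. The next lemma is standard in that setting.

\begin{lemma}\label{lem:code}
A family of nonzero functions satisfying {\rm(i)} is a code if and only if it is
balanced.
\end{lemma}

\Proof
Let $r$ be the number of colours, and let $B_I$ be the set of
$\varepsilon\in\{1,-1\}^r$ such that $\varepsilon_j=s_j(I)$ whenever $s_j(I)\ne0$.
These are $N$ subcubes, each containing a fraction $1/N$ of the cube. Condition
(ii) says that they are pairwise disjoint, that is, that they form a partition.
Since $\prod_j(1+s_j(I)\varepsilon_j)$ is $N$ times the indicator of $B_I$, this
means that $\sum_I\prod_j(1+s_j(I)\varepsilon_j)=N$ for all $\varepsilon$.
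Expanding gives \eqref{eq:bal}, and conversely.
\qed

\medskip
For codes, Lemma~\ref{lem:bal} is therefore known \cite{LSW,Prz}, and its
inequality is a case of Tarsi's lemma \cite{AL}. We shall also apply it to
families for which (i) is not available.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The maximal number of parameters}

\begin{theorem}\label{thm:main}
Let $Z$ be a split array in degree $n\ge2$. Assume that $Z$ is separated, or that
$G(Z)$ is bipartite. Then
\begin{equation}\label{eq:main}
v(Z)\le(n+1)2^{n-2}-1,
\end{equation}
with equality if and only if $Z$ is equivalent to $Z^\kappa$ for some reading
order $\kappa$.
\end{theorem}

To say that $G(Z)$ is bipartite is to say that the parameters can be named
$q_\alpha$ and $t_\beta$ so that all the factors of $\Delta(Z)$ are of the form
$q_\alpha-t_\beta$. Since the number of edges is always $mN/2$, the problem is to
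bound the number of components which are trees.

\subsection{Separated arrays}

Let $Z$ be split and separated. By Lemma~\ref{lem:graph}, each component lies in a
single position, so a row has at most one entry in it. For a bipartite component
$C$, set $s_C(I)=\pm1$ if the row $I$ has an entry in $C^\pm$, and $s_C(I)=0$ if it
has no entry in $C$.

\begin{proposition}\label{prop:chern}
The functions $s_C$, where $C$ runs over the bipartite components, form a balanced
family.
\end{proposition}

\Proof
Let $C_1,\dots,C_r$ be these components, and let $M=\PP^1(\CC)^r$. To a point
$p=(p_1,\dots,p_r)$ of $M$ we associate an assignment of lines of $\CC^2$ to the
parameters. The parameters of $C_j^+$ receive $p_j$, and those of $C_j^-$ receive
its orthogonal $p_j^\perp$ for the standard Hermitian product. All the other
parameters receive pairwise distinct lines, independent of $p$.

Let ${\mathcal L}_I(p)\subset(\CC^2)^{\otimes m}$ be the tensor product of the
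lines assigned to the entries of the row $I$. Adjacent parameters always receive
different lines, so by \eqref{eq:brackets} the $N$ lines ${\mathcal L}_I(p)$ are
independent for every $p$. They define continuous complex line bundles on $M$
whose direct sum is trivial.

We have $H^*(M;\QQ)=\QQ[h_1,\dots,h_r]/(h_1^2,\dots,h_r^2)$, where $h_j$ is the
first Chern class of the tautological bundle $p_j$. The bundle $p_j^\perp$ has
class $-h_j$, since $p_j\oplus p_j^\perp$ is trivial. Therefore
$c_1({\mathcal L}_I)=\sum_js_{C_j}(I)h_j$. The Chern character is additive on
direct sums, and equals $\exp(c_1)$ on line bundles (see \cite{MS}). Hence
\begin{equation}
N=\sum_I\exp c_1({\mathcal L}_I)
=\sum_I\prod_{j=1}^r\bigl(1+s_{C_j}(I)h_j\bigr).
\end{equation}
The coefficient of $\prod_{j\in S}h_j$ is the sum in \eqref{eq:bal}.
\qed

\subsection{Arrays in two alphabets}

Now let $Z$ be split, with $G(Z)$ bipartite. A component may occur in several
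positions. For each component $C$ and each position $k$ in which it occurs, set
$s_{C,k}(I)=\pm1$ if $z_k(I)\in C^\pm$, and $s_{C,k}(I)=0$ if $z_k(I)\notin C$.

\begin{proposition}\label{prop:had}
The functions $s_{C,k}$ form a code.
\end{proposition}

\Proof
Condition (i) is clear. Choose for each component an orthonormal basis
$(e_C^+,e_C^-)$ of $\CC^2$, in such a way that no vector of one basis is
orthogonal to a vector of another. Substitute $e_C^\pm$ for the parameters of
$C^\pm$. Every factor of \eqref{eq:brackets} then has modulus $1$, so
$|\Delta^h|=|c|\ge1$. But the rows of the matrix are unit vectors. By the case of
equality in Hadamard's inequality, they are pairwise orthogonal.

The Hermitian product of the rows $I$ and $J$ is the product over $k$ of those of
${\bf z}_k(I)$ and ${\bf z}_k(J)$. So if $I\ne J$, there is a $k$ such that
$z_k(I)$ and $z_k(J)$ lie on opposite sides of the same component. This is (ii).
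\qed

\subsection{Proof of Theorem~\ref{thm:main}}

In both cases there are at most $N-1$ bipartite components, by
Lemmas~\ref{lem:bal} and~\ref{lem:code} and the two propositions. A component with
$e$ edges has at most $e+1$ vertices, and exactly $e+1$ only if it is a tree,
without multiple edges. Trees are bipartite, so
\begin{equation}
v(Z)\le\frac{mN}2+\#\{\text{components which are trees}\}\le\frac{mN}2+N-1.
\end{equation}
This is \eqref{eq:main}. By Theorem~\ref{thm:det}, the arrays $Z^\kappa$ are split
and attain the bound.

Suppose that $Z$ attains it. There are then exactly $N-1$ bipartite components,
and all of them are trees. If $G(Z)$ is bipartite, there are at most $N-1$ pairs
$(C,k)$, so each component occurs in only one position. Thus $Z$ is separated in
either case.

By Proposition~\ref{prop:chern} and Lemma~\ref{lem:bal}, we can relabel the rows
by words $u$, and the bipartite components as $C_w$, so that \eqref{eq:haar}
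holds. Let $\kappa(w)$ be the position of $C_w$. The row $u$ has an entry in each
of the $m$ components $C_w$ for which $w$ is a proper prefix of $u$. These are all
its entries. Hence $\kappa$ is a reading order, and there is no other component.

We claim that every $a\in C_w^+$ is adjacent to every $b\in C_w^-$. Choose rows $u$
and $u'$ containing $a$ and $b$ respectively. They begin with $w0$ and $w1$. A
component other than $C_w$ which meets both rows is indexed by a proper prefix of
$w$, and meets them on the same side. We can therefore specialize each component
$C\neq C_w$, giving the value $0$ to one side and $1$ to the other, so that all the
entries of $u$ and $u'$ outside the position $\kappa(w)$ become $0$. The
determinant becomes $\pm c$ times the product of the factors given by the edges of
$C_w$. It vanishes for $a=b$, because two rows then coincide. So $\{a,b\}$ is an
edge, as claimed.

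Thus $C_w$ is both a tree and a complete bipartite graph. One of its sides is a
single vertex, and the vertices of the other side have degree $1$. Rename the
sides so that the single vertex is always on the side $C^+$, and apply
Lemma~\ref{lem:bal} again with these signs. Write $C_w^+=\{a_w\}$. In position
$\kappa(w)$, the rows beginning with $w0$ have the entry $a_w$. Each row beginning
with $w1$ has there a parameter of degree $1$, which occurs nowhere else by
Lemma~\ref{lem:graph}. This is the array $Z^\kappa$.
\qed

\begin{note}\label{note:open}{\rm
Theorem~\ref{thm:main} leaves out the arrays which are not separated and whose
graph has an odd cycle. Such arrays exist. For $n=3$, the rows $(a,a)$, $(b,b)$,
$(c,c)$, $(p,q)$ give $\Delta=\pm(a-b)(a-c)(b-c)(p-q)$. The component $\{p,q\}$
contributes nothing to the Chern classes, since its two sides cancel in the last
row. We know of no split array violating \eqref{eq:main}, but we have not proved
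the bound in this remaining case.}
\end{note}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The quasi-symmetric side}

\subsection{Factorized dual bases}

Let $\FF$ be any field, and let $Y=(y_k(I))$ be a table of elements of $\FF$.
Arrays are included, by taking a field of rational functions. An element of
$\QSym_n$ is \emph{factorized} if it has the form
$(\alpha_1-\beta_1\xi_1)\cdots(\alpha_m-\beta_m\xi_m)$ with
$\alpha_k,\beta_k\in\FF$.

Given a code, choose two distinct elements $p_j^+,p_j^-$ of $\FF$ for each colour
$j$. Elements chosen for different colours may coincide. If $j$ is the colour of
position $k$ such that $s_j(I)=\pm1$, set
\begin{equation}\label{eq:fromcode}
y_k(I)=p_j^{\pm},\qquad x_k(I)=p_j^{\mp}.
\end{equation}

\begin{theorem}\label{thm:dual}
The $K_n(Y_I)$ form a basis of $\Sym_n$ whose dual basis consists of factorized
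elements if and only if $Y$ is obtained from a code by \eqref{eq:fromcode}. In
this case, the dual basis is
\begin{equation}\label{eq:dualbasis}
\frac{L_n(X_I)}{\prod_{k}(x_k(I)-y_k(I))},
\end{equation}
and the Kostka determinant is
\begin{equation}\label{eq:detcode}
\Delta(Y)=\pm\prod_j(p_j^+-p_j^-)^{r_j},
\end{equation}
where $r_j$ is the number of $I$ such that $s_j(I)=1$.
\end{theorem}

\Proof
Suppose first that $Y$ comes from a code. Then
\begin{equation}\label{eq:biorth}
\begin{split}
&x_k(I)\ne y_k(I)\ \text{ for all $I$ and $k$},\\
&x_k(I)=y_k(J)\ \text{ for some $k$, whenever $I\ne J$.}
\end{split}
\end{equation}
By \eqref{eq:pair}, the $K_n(Y_I)$ form a basis, with dual basis
\eqref{eq:dualbasis}.

It is enough to prove \eqref{eq:detcode} when the $p_j^\pm$ are distinct
indeterminates over $\QQ$. The product of $\Delta(Y)$ by the determinant of the
coefficients of the $L_n(X_I)$ is $\prod_{I,k}(x_k(I)-y_k(I))$. Both determinants
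have integer coefficients, so $\Delta(Y)=\pm\prod_j(p_j^+-p_j^-)^{e_j}$ for some
exponents $e_j$. By Lemma~\ref{lem:graph}, $e_j=\mu(p_j^+)=r_j$.

Conversely, suppose that the dual basis is factorized. If its element of index $I$
is $\prod_k(\alpha_k-\beta_k\xi_k)$, put
$x_k(I)=\alpha_k/\beta_k\in\FF\cup\{\infty\}$. Duality implies \eqref{eq:biorth}.
Take as colours of position $k$ the distinct unordered pairs
$\{y_k(I),x_k(I)\}$, colours of different positions being regarded as different.
Name $p_j^+$ and $p_j^-$ the two elements of the colour $j$. If $j$ has position
$k$, set $s_j(I)=\pm1$ when $(y_k(I),x_k(I))=(p_j^\pm,p_j^\mp)$, and $s_j(I)=0$
otherwise. Then \eqref{eq:fromcode} and condition (i) hold. We shall prove that
the family is balanced.

The relations \eqref{eq:biorth} involve only equalities between values of the same
position. They remain true if, for each $k$, we replace the distinct values of
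position $k$ by distinct indeterminates over $\QQ$, using disjoint alphabets for
different $k$. After this replacement, the $K_n(Y_I)$ still form a basis with dual
basis \eqref{eq:dualbasis}. Let $\sigma_k,\tau_k$ be new indeterminates. Expand
$K_n(\tau)$ on this basis, pair with $L_n(\sigma)$, and divide by
$\prod_k(\sigma_k-\tau_k)$. We obtain
\begin{equation}\label{eq:resol}
\sum_I\prod_{k=1}^mf_k(y_k(I),x_k(I))=1,\qquad
f_k(y,x)=\frac{(\sigma_k-y)(x-\tau_k)}{(x-y)(\sigma_k-\tau_k)}.
\end{equation}
One checks that $f_k(y,x)+f_k(x,y)=1$. So, putting
$\varphi_j=2f_k(p_j^+,p_j^-)-1$ for a colour $j$ of position $k$, we can rewrite
\eqref{eq:resol} as
\begin{equation}\label{eq:phi}
\sum_I\prod_j\bigl(1+s_j(I)\varphi_j\bigr)=N.
\end{equation}

The function $\varphi_j$ has a pole along $p_j^+=p_j^-$, and the functions of the
other colours do not. Hence $1$ and the $\varphi_j$ of a given position are
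linearly independent over $\QQ$. Different positions involve disjoint sets of
variables. The products $\prod_{j\in S}\varphi_j$, where $S$ has at most one colour
of each position, are therefore linearly independent. Comparing their coefficients
in \eqref{eq:phi} gives \eqref{eq:bal} for these sets $S$. For the other sets,
\eqref{eq:bal} follows from (i).

By Lemma~\ref{lem:code}, the $s_j$ form a code. Finally, each $s_j$ takes both
signs. So the original values $p_j^+$ and $p_j^-$ are both entries of $Y$, and
belong to $\FF$.
\qed

\begin{corollary}\label{cor:dual}
If the $K_n(Y_I)$ form a basis with a factorized dual basis, then $Y$ has at most
$2^n-2$ distinct entries. Equality holds if and only if, up to the order of its
rows, $Y$ is obtained from some $Z^\kappa$ by the substitution \eqref{eq:spec},
with pairwise distinct values $y_w$.
\end{corollary}

\Proof
By Lemmas~\ref{lem:bal} and~\ref{lem:code}, there are at most $N-1$ colours, and
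each provides two entries. In case of equality, the $p_j^\pm$ are pairwise distinct
and the code is given by \eqref{eq:haar}. The positions of its colours form a
reading order by (i), and we take $y_{w0}=p_w^+$ and $y_{w1}=p_w^-$. The converse
is clear.
\qed

\medskip
In particular, the dual basis of $(\hat P_I)$ is not factorized for $n\ge3$. The
basis $(P_I)$ of \cite{LNT} and its reorderings are exactly the bases with the
most parameters among those which have both properties.

\begin{note}{\rm
By a theorem of Alon \cite{Alon}, a system of pairs of words $(X_I,Y_I)$ of length
$m$ satisfying \eqref{eq:biorth} has at most $2^m$ members. The proof of
Theorem~\ref{thm:dual} determines the systems with exactly $2^m$ members. In such
a system, any two distinct members have a position $k$ in which
$x_k(I)=y_k(J)$ and $y_k(I)=x_k(J)$ hold simultaneously.}
\end{note}

\subsection{An example}

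The orthogonal product basis of three qubits of \cite{Ben}, also described in
\cite{LSW}, gives a code with six colours. The corresponding array, for $n=4$, has
the rows
\begin{equation}
\begin{array}{llll}
(a,b,c),&(d,b,\bar c),&(\bar a,e,c),&(a,\bar b,f),\\
(\bar a,\bar b,\bar c),&(\bar d,b,\bar c),&(\bar a,\bar e,c),&(a,\bar b,\bar f),
\end{array}
\end{equation}
in twelve independent parameters. The rows $X_I$ of the dual basis are obtained by
exchanging barred and unbarred letters, and
\begin{equation}
\Delta=\pm(a-\bar a)^3(b-\bar b)^3(c-\bar c)^3(d-\bar d)(e-\bar e)(f-\bar f).
\end{equation}
Each position contains four parameters, whereas a basis coming from a binary tree
has only two in the position read first. So this basis is not a specialization of
$(P_I)$, nor of any of its reorderings.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
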